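\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{Dense induced bipartite subgraphs of $H$-free graphs:\\ a universal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every graph $H$ and all large $d$, every $H$-free graph of average degree at least $d$ has an induced bipartite subgraph of average degree at least $2.39\log d$, and hence one of minimum degree at least $1.19\log d$. The constant $2.39$ cannot be replaced by $2.89$, even for graphs of large girth. The best previous constants were $20/57$ for triangle-free graphs and $1$ for bipartite $H$, and in general they tended to zero with $|H|$.

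We also prove that, for all $t$ and $d$, every $K_t$-free graph of average degree at least $d$ has an induced bipartite subgraph of minimum degree at least $c\log d/\log t$, where $c>0$ is absolute. This dependence on $t$ is best possible.
\end{abstract}

\section{Introduction}

Logarithms are natural unless a base is shown. Let $\beta(G)$ be the largest average degree of an induced bipartite subgraph of $G$. A graph of average degree $x$ has an induced subgraph of minimum degree at least $x/2$. So $G$ has an induced bipartite subgraph of minimum degree at least $\beta(G)/2$.

\subsection{Previous results}

Esperet, Kang and Thomass\'e \cite{EKT} conjectured that large minimum degree $d$ forces a large clique or an induced bipartite subgraph of large minimum degree. They also conjectured that $\beta(G)=\Omega(\log d)$ if $G$ is triangle-free, and showed that this order would be best possible. The following bounds are known for graphs $G$ of minimum degree at least $d$.

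\begin{itemize}
\item Kwan, Letzter, Sudakov and Tran \cite{KLST} proved that $\beta(G)\ge c_H\log d/\log\log d$ if $G$ is $H$-free. Their constant $c_H$ is exponentially small in $|H|$.
\item Martinsson and Steiner \cite{MS} proved that $\beta(G)\ge(1/4-o(1))\log d$ if $G$ is triangle-free. By the reduction in \cite{KLST}, this gives $\beta(G)\ge c_H\log d$ for $H$-free graphs, again with a constant that decays with $|H|$.
\item Allen, Dhawan and Noel \cite{ADN} proved that $\beta(G)\ge(1-o(1))\log d$ if $G$ is $C_4$-free, and asked whether the constant $1$ is optimal.
\item Kuang, Lin and Wang \cite{KLW} extended the bound $(1-o(1))\log d$ to $K_{s,s}$-free graphs for fixed $s$. They also improved the triangle-free bound to $(20/57-o(1))\log d$.
\end{itemize}

\subsection{New results}

The function $\psi(\theta)=2-\theta+\theta\log\theta$ is convex and increasing on $[1,\infty)$, and $\psi(1)=1$. Put
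\[
\gamma=1+\int_1^\infty\frac{d\theta}{\psi(\theta)^2}\approx2.399 .
\]
(Numerically, the intervals $[1,2]$, $[2,4]$, $[4,8]$, $[8,16]$ and $[16,\infty)$ contribute $0.798$, $0.451$, $0.114$, $0.026$ and $0.010$ to the integral.)

\begin{theorem}\label{thm:main}
For every $\eps>0$ there are $c>0$ and $d_0$ such that the following holds for $d\ge d_0$. If $G$ has average degree at least $d$ and clique number at most $c\log d/\log\log d$, then
\[
\beta(G)\ge(\gamma-\eps)\log d .
\]
In particular, for every graph $H$ and all sufficiently large $d$, every $H$-free graph of average degree at least $d$ has an induced bipartite subgraph of minimum degree at least $1.19\log d$.
\end{theorem}

This improves all four bounds above, with a constant that does not depend on $H$. It answers the question of Allen, Dhawan and Noel in the negative. A first moment calculation shows that $\gamma$ is within a factor $1.21$ of the optimal constant for every $H$ that contains a cycle, since $2/\log2\approx2.885$.

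\begin{proposition}\label{prop:upper}
For all $d\ge1$ and $g\ge3$ there is a graph $G$ of girth at least $g$ and minimum degree at least $d$ with $\beta(G)\le2\log_2d+11$.
\end{proposition}

The next theorem has no restriction on the clique number.

\begin{theorem}\label{thm:uniform}
There is an absolute constant $c>0$ such that, for all $t\ge3$ and $d\ge2$, every $K_t$-free graph of average degree at least $d$ has an induced bipartite subgraph of minimum degree at least $c\log d/\log t$.
\end{theorem}

If $H$ has $h\ge4$ vertices, then $K_{h-1}$ is $H$-free and has no induced bipartite subgraph of minimum degree $2$. So the largest $c_H$ for which the bound $c_H\log d$ holds for \emph{all} $d$ is $\Theta(1/\log h)$. Theorem \ref{thm:uniform} also shows that every graph of large average degree $d$ has a clique of size at least $\log d$ or an induced bipartite subgraph of minimum degree $\Omega(\log d/\log\log d)$. The random graph $G(n,1/2)$ shows that this form of the first conjecture of \cite{EKT} is optimal up to a factor $O(\log\log d)$.

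For larger cliques the problem is governed by the Ramsey number $R(t,k)$. Let $F(t,k)$ be the supremum of the average degrees of $K_t$-free graphs that have no induced bipartite subgraph of minimum degree at least $k$.

\begin{theorem}\label{thm:ramsey}
There is an absolute constant $C$ such that, for all integers $t\ge3$, $k\ge2$ and $\ell\ge1$,
\[
\frac{R(t,k)-1}{k-1}-1\le F(t,k)\le k^{C\ell k}R(t,k)^{1+1/\ell}.
\]
Consequently, $F(t,k)=R(t,k)^{1+o(1)}$ whenever $\log t/\log k\to\infty$.
\end{theorem}

The point here is the uniformity in $k$. For fixed $k$, the last assertion can also be deduced from a theorem of Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST}. They showed that a graph of average degree $d$ has an induced $C_4$-free subgraph of average degree at least $k$ or a $d$-vertex subgraph with $\Omega_k(d^2)$ edges.

We do not determine the optimal constant in Theorem \ref{thm:main}. We also do not close the $\log\log d$ gap for clique numbers of order $\log d$.

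\subsection{Method}

Let $e(X,Y)$ be the number of adjacent ordered pairs in $X\times Y$. Call a graph \emph{$(N,\delta)$-sparse} if $e(X,Y)\le\delta N^2$ for all vertex sets $X,Y$ of size at most $N$, not necessarily disjoint. The three theorems follow from the next one, which has no forbidden subgraph in its hypothesis.

\begin{theorem}\label{thm:sparse}
For every $\eps\in(0,1)$ there is $K_0$ such that the following holds for all real $K\ge K_0$ and all integers $N\ge1$. Every $(N,K^{-9})$-sparse graph $G$ of average degree at least $Ne^{(1+\eps)K}$ satisfies $\beta(G)\ge(\gamma-\eps)K$.
\end{theorem}

If $G$ is not sparse and has no large clique, Ramsey's theorem yields the required subgraph inside a dense pair $X,Y$. So we need no induction on the clique number, which is the source of the dependence on $H$ in \cite{KLST}.

The bounds quoted from \cite{MS,ADN,KLW} go through the fractional chromatic number, which amounts to sampling the two sides of the bipartite subgraph independently. We grow the two sides together and make them attract each other. Here is the motivation for $\psi$. Suppose that a vertex has a Poisson number of neighbours, of mean $a$, in each side. The probability that it has none in the first side and about $\theta a$ in the second is roughly $e^{-a\psi(\theta)}$. We can afford a probability of $e^{-K}$, so we use a stronger attraction $\theta$ at vertices that have fewer earlier neighbours.

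Our process builds on the sequential reweighting process of Martinsson and Steiner \cite{MS} and its capped versions in \cite{Dh,ADN}. Claims \ref{cl:stop} and \ref{cl:mass} use the scheme of Kuang, Lin and Wang \cite{KLW} for a single independent set: change the measure, stop according to the running maxima of the weights, and count the steps of large influence. The new ingredients are the coupled process and its analysis at an edge, the ordering lemma (Lemma \ref{lem:order}), and the use of sparsity in place of a forbidden subgraph.

\section{Two lemmas}

Write $\Gamma(v)$ for the neighbourhood of $v$, and $f(S)=\sum_{y\in S}f(y)$. When the vertex set is $[n]=\{1,\dots,n\}$, put $B(v)=\{x\in\Gamma(v):x<v\}$ and $b_v=|B(v)|$.

\begin{lemma}\label{lem:few}
Let $G$ be $(N,\delta)$-sparse, let $M>0$, and let $f:V(G)\to[0,M/N]$ satisfy $f(V(G))\le M$. Then fewer than $N$ vertices $x$ have $f(\Gamma(x))>\delta M$.
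\end{lemma}

\begin{proof}
Suppose that $X$ is a set of $N$ such vertices. Let $Y$ consist of $N$ vertices with the most neighbours in $X$. Then
\[
\delta MN<\sum_y f(y)\,|\Gamma(y)\cap X|\le\frac MN\,e(X,Y)\le\delta MN,
\]
a contradiction.
\end{proof}

The second lemma finds an ordered subgraph in which the numbers $b_v$ are no more spread out than in a clique.

\begin{lemma}\label{lem:order}
Every graph of average degree at least $d>0$ has an induced subgraph $G$, of average degree $D\ge d/2$, whose vertices can be labelled $1,\dots,n$ so that the following holds. We have $b_v\le D$ for all $v$. Moreover, if $v$ is uniform on $[n]$ and $U$ is an independent uniform variable on $[0,1]$, then
\[
\E\,\varphi\Big(\frac{b_v+U}{D+1}\Big)\ge\int_0^1\varphi(s)\,ds
\]
for every continuous concave function $\varphi$ on $[0,1]$.
\end{lemma}

\begin{proof}
Let $G$ be an induced subgraph whose minimum degree $k$ is as large as possible, so $D\ge k\ge d/2$. Label its vertices from $n$ down to $1$ so that each $v$ has minimum degree in $G[\{1,\dots,v\}]$. Then $b_v\le k$ for all $v$, and $b_n=k$. We first show that
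\[
S_m:=\sum_{v:\,b_v\le m}\Big(b_v-\frac m2\Big)\ge0\qquad(m=-1,0,\dots,k).
\]
We have $S_{-1}=0$ and $S_k=n(D-k)/2\ge0$. For $0\le m<k$, let $J$ be a maximal interval of vertices with $b_v\le m$. It is followed by a vertex $z$ with $b_z\ge m+1$. Thus $G[\{1,\dots,z\}]$ has minimum degree at least $m+1$, and $G[\{1,\dots,z-1\}]$ has minimum degree at least $m$. Every edge of the latter graph that meets $J$ has its later endpoint in $J$. Hence $2\sum_{v\in J}b_v\ge m|J|$. Summing over $J$ gives $S_m\ge0$.

Let $X=b_v+U$. Then $0\le X\le D+1$ and $\E X=(D+1)/2$. For $s=m+r$ with $m\in\{0,\dots,k\}$ and $0\le r\le1$, integrating over $U$ gives
\[
n\,\E\big[(X-s/2)\one_{X\le s}\big]=(1-r)S_{m-1}+rS_m\ge0 .
\]
For $k+1\le s\le D+1$, the same expectation equals $(D+1-s)/2\ge0$. So the function $\Phi(s)=\E(s-X)_+$ satisfies
\[
s\Phi'(s)-2\Phi(s)=\E\big[(2X-s)\one_{X\le s}\big]\ge0\qquad(0<s\le D+1).
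\]
Thus $\Phi(s)/s^2$ is nondecreasing on this interval. Since $\Phi(D+1)=(D+1)/2$, we get $\Phi(s)\le s^2/(2D+2)$.

It follows that $Y=X/(D+1)$ satisfies $\E Y=\E U$ and $\E(s-Y)_+\le s^2/2=\E(s-U)_+$ for all $s\in[0,1]$. A piecewise linear concave function is an affine function minus a nonnegative combination of the functions $y\mapsto(s-y)_+$. So $\E\varphi(Y)\ge\E\varphi(U)$ for such functions $\varphi$. The general case follows by uniform approximation.
\end{proof}

\section{Two independent sets that attract each other}

In this section $\eps\in(0,1)$ and $\Theta\ge2$ are fixed, and $K$ is sufficiently large. Asymptotic notation refers to $K\to\infty$, and all implied bounds depend only on $\eps$ and $\Theta$. The letter $\sigma$ denotes a sign in $\{+,-\}$.

\begin{proposition}\label{prop:process}
Let $G$ be an $(N,K^{-9})$-sparse graph on $[n]$. Let $p>0$ and $\theta_1,\dots,\theta_n\in[1,\Theta]$ satisfy
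\[
pN\le e^{-(1+2\eps)K}\qquad\text{and}\qquad p\,b_v\,\psi(\theta_v)\le K\quad\text{for all }v .
\]
Then there is a random pair of disjoint independent sets $I_+,I_-$ such that, for both signs $\sigma$:
\begin{enumerate}
\item[(a)] $\PP(v\in I_\sigma)\le p$ for every vertex $v$;
\item[(b)] if $v\in B(u)$ and $p\,|B(u)\cap\Gamma(v)|\le1/K$, then $\PP(u\in I_\sigma,\ v\in I_{-\sigma})\ge(1-o(1))\theta_up^2$.
\end{enumerate}
\end{proposition}

\subsection{The process}

Put
\[
\delta=K^{-9},\qquad M=K^3,\qquad \eta=pe^{(1+\eps)K},
\]
so that $\eta\le N\eta\le e^{-\eps K}$. Each vertex $y$ has two \emph{copies}, $(y,+)$ and $(y,-)$. A copy $z$ has weight $w_i(z)$ after step $i$, and $w_0(z)=p$. The copy $(y,\sigma)$ is \emph{active} at step $x$ if
\begin{equation}\label{eq:active}
w_{x-1}(y,\sigma)\le\eta\qquad\text{and}\qquad\sum_{x'\in B(y),\ x'<x}q(x')\le3K,
\end{equation}
where $q(x')$ is defined at step $x'$. For $x=1,\dots,n$, step $x$ is as follows.

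\begin{enumerate}
\item Let $q_\sigma(x)=w_{x-1}(x,\sigma)$ if $(x,\sigma)$ is active, and $q_\sigma(x)=0$ otherwise. Put $q(x)=q_+(x)+q_-(x)$, so $q(x)\le2\eta$.
\item Choose $\xi_x\in\{+,-,0\}$ with respective probabilities $q_+(x)$, $q_-(x)$ and $1-q(x)$.
\item For every neighbour $y>x$ of $x$ and each sign $\sigma$, put
\[
r_x(y,\sigma)=
\begin{cases}
0&\text{if }\xi_x=\sigma,\\
\theta_y&\text{if }\xi_x=-\sigma,\\[2pt]
\dfrac{1-\theta_y\,q_{-\sigma}(x)}{1-q(x)}&\text{if }\xi_x=0.
\end{cases}
\]
If $(y,\sigma)$ is active, \emph{update} it by setting $w_x(y,\sigma)=r_x(y,\sigma)\,w_{x-1}(y,\sigma)$. All other weights are unchanged.
\end{enumerate}

Let $I_\sigma=\{x:\xi_x=\sigma\}$. An inactive copy stays inactive. If $\xi_x=\sigma$ and $y>x$ is a neighbour of $x$, then from step $x$ onwards $(y,\sigma)$ is inactive or has weight zero. In both cases $q_\sigma(y)=0$. So $I_+$ and $I_-$ are disjoint independent sets.

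The factors satisfy
\begin{equation}\label{eq:factor}
0\le r_x(y,\sigma)\le\Theta,\qquad\text{and}\qquad|r_x(y,\sigma)-1|\le2\Theta q(x)\ \text{ if }\xi_x=0 .
\end{equation}
In particular, all weights are at most $\Theta\eta$. Each factor has conditional mean $1$ given the earlier steps, so each weight is a martingale. Hence $\PP(v\in I_\sigma)=\E q_\sigma(v)\le\E w_{v-1}(v,\sigma)=p$, which proves (a).

\subsection{A change of measure at an edge}

Fix $v<u$ as in (b). By symmetry we may take $\sigma=+$ there. Put $\sigma_u=+$ and $\sigma_v=-$, and define
\[
A_0=B(u)\cap\Gamma(v),\qquad A_u=B(u)\setminus(A_0\cup\{v\}),\qquad A_v=B(v)\setminus A_0 .
\]
The sets $A_0,A_u,A_v,\{v\}$ partition $T=B(u)\cup B(v)$. We have $p|A_0|\le1/K$. Since $\psi\ge1$, we also have $pb_u\le K$, $pb_v\le K$ and $p|T|\le2K$.

We define a probability measure $\QQ$ on histories $(\xi_1,\dots,\xi_{u-1})$. All quantities are computed from the history as before. Only the rule for choosing $\xi_x$ changes, and only for $x\in T$.
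\begin{itemize}
\item If $x\in A_a$ with $a\in\{u,v\}$, then $\xi_x=-\sigma_a$ with probability $\theta_aq_{-\sigma_a}(x)$, and $\xi_x=0$ otherwise. Thus the original probability of each outcome is multiplied by $r_x(a,\sigma_a)$.
\item If $x\in A_0$, then $\xi_x=0$.
\item At step $v$, we set $\xi_v=-$ if $q_-(v)>0$, and $\xi_v=0$ otherwise.
\end{itemize}

We first show that the weights in $T$ stay under control. For $y\in T$, let
\[
f_i(y)=\sum_\sigma\ \max_{0\le i'\le i}w_{i'}(y,\sigma),
\]
and let $f_i(y)=0$ for $y\notin T$. Let $\tau$ be the first $i\le u-1$ with $f_i(T)>M$, or $\tau=u-1$ if there is none. Since $f_0(T)\le4K$, we have $\tau\ge1$ and $f_{\tau-1}(T)\le M$.

For $x\le\tau$, let $h_x$ be the total weight, just before step $x$, of the copies of vertices of $T$ that are updated at step $x$. For $x>\tau$, let $h_x=0$. Then $h_x$ is determined by the history before step $x$, and
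\[
h_x\le f_{\tau-1}(\Gamma(x))\le M .
\]
Since $f_{\tau-1}\le2\Theta\eta\le M/N$, Lemma \ref{lem:few} shows that in every history fewer than $N$ steps have $h_x>\delta M$.

By \eqref{eq:active}, the sum of $q(x)$ over the steps at which a given copy is updated is at most $3K+2\eta\le4K$. Hence $\sum_xq(x)h_x\le4Kf_{\tau-1}(T)\le4KM$. Also $\sum_{x\in T,\,x\le\tau}q(x)\le f_{\tau-1}(T)\le M$. Treating the steps with $h_x>\delta M$ separately, we find that in every history
\begin{align}
\sum_xq(x)h_x^2&\le4\delta KM^2+2\eta NM^2=O(K^{-2}),\label{eq:var}\\
\sum_{x\in T}q(x)h_x&\le\delta M^2+2\eta NM=O(K^{-3}).\label{eq:drift}
\end{align}

\begin{claim}\label{cl:stop}
Let $Z\subseteq T\times\{+,-\}$, and let $\tau_z\le\tau$ be a stopping time for each $z\in Z$. Then
\[
\E_\QQ\Big|\sum_{z\in Z}w_{\tau_z}(z)-p|Z|\Big|=O(1/K).
\]
\end{claim}

\begin{proof}
The expression inside the absolute value is $\sum_x\Delta_x$, where
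\[
\Delta_x=\sum_{z\in Z}\one_{x\le\tau_z}\big(w_x(z)-w_{x-1}(z)\big).
\]
By \eqref{eq:factor}, we always have $|\Delta_x|\le\Theta h_x$, and $|\Delta_x|\le2\Theta q(x)h_x$ when $\xi_x=0$.

Let $x\ne v$, and condition on the history before step $x$. Under $\QQ$, the probability that $\xi_x\ne0$ is at most $\Theta q(x)$. So $\Delta_x$ has conditional second moment $O(q(x)h_x^2)$, and its conditional mean $\mu_x$ satisfies $|\mu_x|=O(q(x)h_x)$. If $x\notin T$ then $\mu_x=0$, because step $x$ follows the original rule. By \eqref{eq:drift}, $\sum_{x\ne v}|\mu_x|=O(K^{-3})$. By \eqref{eq:var} and the orthogonality of martingale differences, $\sum_{x\ne v}(\Delta_x-\mu_x)$ has second moment $O(K^{-2})$. Therefore
\begin{equation}\label{eq:nov}
\E_\QQ\Big|\sum_{x\ne v}\Delta_x\Big|=O(1/K).
\end{equation}

It remains to bound $\Delta_v$. The later neighbours of $v$ in $T$ all lie in $A_0$, so
\[
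|\Delta_v|\le\Theta h_v\le\Theta\sum_{z\in A_0\times\{+,-\}}w_{\min(\tau,v-1)}(z).
\]
Apply \eqref{eq:nov} to the set $A_0\times\{+,-\}$, with all stopping times equal to $\min(\tau,v-1)$. For this choice the increment at step $v$ is zero. So the last sum has expectation at most $2p|A_0|+O(1/K)=O(1/K)$.
\end{proof}

\begin{claim}\label{cl:mass}
With $\QQ$-probability $1-o(1)$, for each $S\in\{B(u),B(v),A_0\}$ and each sign $\sigma$,
\begin{equation}\label{eq:mass}
\sum_{x\in S}q_\sigma(x)\le p|S|+K^{-1/2}.
\end{equation}
\end{claim}

\begin{proof}
For $z\in T\times\{+,-\}$ and an integer $0\le j\le\log_2(\Theta\eta/p)$, let $\tau_{z,j}$ be the first $i\le\tau$ with $w_i(z)\ge2^jp$, or $\tau$ if there is none. Considering the highest level reached gives
\[
\max_{i\le\tau}w_i(z)\le2\sum_jw_{\tau_{z,j}}(z).
\]
There are $O(K)$ values of $j$, and $2p|T|\le4K$. Summing over $z$ and applying Claim \ref{cl:stop} for each $j$, we get $\E_\QQ f_\tau(T)=O(K^2)$. By Markov's inequality,
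\[
\QQ(\tau<u-1)\le\QQ\big(f_\tau(T)>K^3\big)=O(1/K).
\]
If $\tau=u-1$, then $q_\sigma(x)\le w_{x-1}(x,\sigma)=w_\tau(x,\sigma)$ for all $x\in T$. By Claim \ref{cl:stop} and Markov's inequality, $\sum_{x\in S}w_\tau(x,\sigma)$ exceeds $p|S|+K^{-1/2}$ with probability $O(K^{-1/2})$.
\end{proof}

For $a\in\{u,v\}$ and $i\le u-1$, define
\[
L_i^a=\prod_{x\in A_a,\ x\le i}r_x(a,\sigma_a),\qquad L^a=L^a_{u-1}.
\]
These products are positive in every history of positive $\QQ$-probability.

\begin{claim}\label{cl:cap}
With $\QQ$-probability $1-o(1)$, we have $L_i^a\le e^{(1+\eps/2)K}$ for both $a\in\{u,v\}$ and all $i\le u-1$.
\end{claim}

\begin{proof}
Fix $a$ and write $\theta=\theta_a$. Let $J_i$ be the number of $x\in A_a$ with $x\le i$ and $\xi_x\ne0$, and put
\[
m_i=\sum_{x\in A_a,\ x\le i}q_{-\sigma_a}(x),\qquad m_i'=\sum_{x\in A_a,\ x\le i}q_{\sigma_a}(x).
\]
Then $J_i-\theta m_i$ is a martingale under $\QQ$. Keep only its increments at steps $x$ with $m_x\le2K$; this condition is determined before step $x$. The resulting martingale has variance at most $2\Theta K$. By Doob's maximal inequality, it stays in $[-K^{2/3},K^{2/3}]$ with probability $1-o(1)$.

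When \eqref{eq:mass} holds, we have $m_i,m_i'\le pb_a+1\le2K$, so no increment has been dropped. Thus, with probability $1-o(1)$, these bounds and $|J_i-\theta m_i|\le K^{2/3}$ hold for all $i$. Assume that they do.

For each $x\in A_a$, and for both outcomes that are possible under $\QQ$,
\[
\log r_x(a,\sigma_a)=\one_{\xi_x\ne0}\big(\log\theta+O(\eta)\big)+q_{\sigma_a}(x)-(\theta-1)q_{-\sigma_a}(x)+O(\eta q(x)).
\]
Summing, and using $\psi(\theta)\ge1$, we obtain
\begin{align*}
\log L_i^a&=J_i\log\theta+m_i'-(\theta-1)m_i+O(\eta K)\\
&=m_i'+(\psi(\theta)-1)m_i+O(K^{2/3})\\
&\le pb_a\psi(\theta)+O(K^{2/3})\le(1+\eps/2)K.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:process}(b)]
Let $\mathcal E$ be the set of histories of positive $\QQ$-probability that satisfy the conclusions of Claims \ref{cl:mass} and \ref{cl:cap}. Then $\QQ(\mathcal E)=1-o(1)$. Fix a history $\xi\in\mathcal E$.

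By \eqref{eq:mass}, the second condition in \eqref{eq:active} always holds for $y=u$ and for $y=v$. Also $\sum_{x\in A_0}q(x)=o(1)$. Every step in $A_0$ has outcome $0$. So by \eqref{eq:factor}, for any copy, the product of its factors over any set of steps in $A_0$ is $1+o(1)$.

If $(v,-)$ has been active up to step $i<v$, then $w_i(v,-)=(1+o(1))pL_i^v<\eta$. By induction it is active at step $v$, and
\[
q_-(v)=(1+o(1))pL^v>0 .
\]
Hence $\xi_v=-$. The same argument applies to $(u,+)$, which receives the additional factor $\theta_u\le\Theta$ at step $v$. So $(u,+)$ is active at step $u$, and
\[
q_+(u)=(1+o(1))\theta_u\,pL^u .
\]
Comparing the two measures step by step gives
\[
\frac{\PP(\xi)}{\QQ(\xi)}=\frac{q_-(v)\prod_{x\in A_0}(1-q(x))}{L^uL^v}=(1+o(1))\frac p{L^u}.
\]
All these estimates are uniform over $\mathcal E$. Therefore
\[
\PP(u\in I_+,\ v\in I_-)\ge\sum_{\xi\in\mathcal E}\PP(\xi)\,q_+(u)=(1+o(1))\,\theta_up^2\,\QQ(\mathcal E),
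\]
as required.
\end{proof}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Choose $\Theta\ge2$ with $\int_\Theta^\infty\psi^{-2}\le\eps/2$. For $s\in[0,1]$, let $\theta(s)$ be the largest $\theta\in[1,\Theta]$ with $s\psi(\theta)\le1$, and let $\varphi(s)=s\theta(s)$. The function $\varphi$ is continuous. For $s>0$,
\[
\varphi(s)=\max\{y:\ s\le y\le\Theta s,\ s\psi(y/s)\le1\}.
\]
Since $\psi$ is convex, $s\psi(y/s)$ is jointly convex in $(s,y)$, so $\varphi$ is concave. Writing $\theta(s)=1+\int_1^\Theta\one_{s\le1/\psi(\theta)}\,d\theta$, we get
\begin{equation}\label{eq:integral}
2\int_0^1\varphi(s)\,ds=1+\int_1^\Theta\frac{d\theta}{\psi(\theta)^2}\ge\gamma-\frac\eps2 .
\end{equation}

Replace $G$ by the ordered induced subgraph given by Lemma \ref{lem:order}. It is still $(N,K^{-9})$-sparse, and its average degree is $D\ge Ne^{(1+\eps)K}/2$. The numbers $(b_v+U)/(D+1)$ and $b_v/D$ differ by at most $1/(D+1)$. Since $\varphi$ is uniformly continuous, as $K\to\infty$ we have
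\begin{equation}\label{eq:average}
\frac1n\sum_v\varphi(b_v/D)\ge\int_0^1\varphi(s)\,ds-o(1).
\end{equation}

Put $p=K/D$ and $\theta_v=\theta(b_v/D)$. Then $pb_v\psi(\theta_v)\le K$ and $pN\le2Ke^{-(1+\eps)K}\le e^{-(1+2\eps/3)K}$. So Proposition \ref{prop:process} applies, with $\eps/3$ in place of $\eps$. Let $I=I_+\cup I_-$. Then $G[I]$ is bipartite and $\E|I|\le2pn$.

For each $u$, apply Lemma \ref{lem:few} with $f=p\one_{B(u)}$ and $M=K^3$. It shows that fewer than $N$ vertices $v\in B(u)$ violate the hypothesis of (b). Using (b) for both signs, and then \eqref{eq:integral} and \eqref{eq:average}, we get
\begin{align*}
\E\,e(G[I])&\ge(2-o(1))p^2\sum_u\theta_u(b_u-N)\\
&\ge(2-o(1))p\Big(K\sum_u\varphi(b_u/D)-\Theta pNn\Big)\ge\Big(\gamma-\frac\eps2-o(1)\Big)Kpn .
\end{align*}
So $2e(G[I])-(\gamma-\eps)K|I|$ has positive expectation. In an outcome where it is positive, $G[I]$ is the required subgraph.
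\end{proof}

Below we use the Erd\H os--Szekeres bound $R(t,k)\le\binom{t+k-2}{k-1}\le\min(t^{k-1},k^{t-1})$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\eps<1$. Let $d$ be large, let $\omega\ge2$ be the clique number of $G$, and put
\[
\eps'=\eps/10,\qquad c=\eps'/20,\qquad K=(1-2\eps')\log d,\qquad\delta=K^{-9},
\]
\[
m=\lceil K^{11}\rceil,\qquad R=R(\omega+1,m),\qquad N=\lceil8R/\delta\rceil .
\]
Since $R\le m^\omega$, we have $N\le K^{20\omega}\le d^{\eps'}$. Hence $Ne^{(1+\eps')K}\le d$. If $G$ is $(N,\delta)$-sparse, Theorem \ref{thm:sparse} gives $\beta(G)\ge(\gamma-\eps')K\ge(\gamma-\eps)\log d$.

Otherwise some set of at most $2N$ vertices spans at least $\delta N^2/2$ edges. Remove independent sets of size $m$ from it, one at a time, until fewer than $R$ vertices remain. The remaining vertices meet at most $2NR\le\delta N^2/4$ of these edges. There are at most $2N^2/m^2$ pairs of removed sets, so some pair spans at least $\delta m^2/8$ edges. This pair induces a bipartite graph of average degree at least $\delta m/8\ge K^2/8>\gamma\log d$.

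The last assertion follows because an $H$-free graph has clique number less than $|H|$, and $\gamma/2>1.19$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ramsey}]
Write $R=R(t,k)$. There is a $K_t$-free graph on $R-1$ vertices with no independent set of size $k$. It has no induced bipartite subgraph of minimum degree at least $k$. By Tur\'an's theorem, its average degree is at least $(R-1)/(k-1)-1$. This is the lower bound.

For the upper bound, let $K_0$ be given by Theorem \ref{thm:sparse} for $\eps=1/3$, and put
\[
K=\max(k,K_0),\qquad\delta=K^{-9},\qquad s=\ell k,\qquad N=\lceil2R^{1+1/\ell}\delta^{-s}\rceil .
\]
Then $Ne^{2K}\le k^{C\ell k}R^{1+1/\ell}$ for an absolute constant $C$. Let $G$ be a $K_t$-free graph of average degree at least $Ne^{2K}$. If $G$ is $(N,\delta)$-sparse, then $\beta(G)\ge2k$ and we are done.

Otherwise there are sets $X,Y$ with $e(X,Y)>\delta N^2$, and we may enlarge them so that $|X|=|Y|=N$. We use dependent random choice (see \cite{FS}). Pick $s$ vertices of $Y$ uniformly and independently. Form $W$ by keeping each of their common neighbours in $X$ independently with probability $\pi=2R\delta^{-s}/N\le1$. By convexity, $\E|W|\ge\pi N\delta^s=2R$.

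Call a $k$-subset of $X$ \emph{bad} if it has fewer than $R$ common neighbours in $Y$. The expected number of bad subsets of $W$ is at most
\[
(\pi N)^k\Big(\frac RN\Big)^s=(2R)^k\Big(\frac{R\delta^{-k}}N\Big)^s\le(2R)^k\,2^{-s}R^{-k}\le1 .
\]
Delete one vertex from each bad subset of $W$. In some outcome at least $2R-1\ge R$ vertices remain. They contain an independent $k$-set, which is not bad. Its common neighbourhood has at least $R$ vertices, so it contains a second independent $k$-set. The two sets induce $K_{k,k}$, which proves the upper bound.

For the last assertion, let $t$ be large with $t\ge k^3$. Consider the random graph on $\lfloor t^{(k-1)/4}\rfloor$ vertices with edge probability $1-t^{-1/2}$. Its expected numbers of independent $k$-sets and of copies of $K_t$ are at most $1/k!$ and $1/t!$ respectively. So $R\ge t^{(k-1)/4}$. Hence $k\log k=o(\log R)$ when $\log t/\log k\to\infty$. Since $\ell$ can be any fixed integer, the two bounds give $F(t,k)=R^{1+o(1)}$.
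\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Let $c>0$ be sufficiently small, and put $k=\lceil c\log d/\log t\rceil$. If $k=1$, a single edge suffices. So assume $k\ge2$. Then $\log d>1/c$, so $d$ is large, and $k\le2c\log d/\log t\le\log d$.

If $t\le\sqrt{\log d}$, Theorem \ref{thm:main} with $\eps=1/3$ gives an induced bipartite subgraph of minimum degree at least $\log d\ge k$. Otherwise $k\le t^2$, and Theorem \ref{thm:ramsey} with $\ell=1$ gives
\[
F(t,k)\le k^{Ck}R(t,k)^2\le t^{(2C+2)k}\le d^{\,2c(2C+2)}<d.\qedhere
\]
\end{proof}

\section{The upper bound}

\begin{proof}[Proof of Proposition \ref{prop:upper}]
Put $D=3d$ and $k=2\log_2(4eD)$, so that $10<k<2\log_2d+11$. Let $G$ be the random graph $G(n,D/n)$, with $n\to\infty$. We show that with high probability no set of $s\ge1$ vertices induces a bipartite graph with at least $ks/2$ edges.

First let $s<n/D$, and put $y=sD/n<1$ and $m=\lceil ks/2\rceil$. The expected number of $s$-sets that span at least $m$ edges is at most
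\[
\Big(\frac{en}s\Big)^s\Big(\frac{es^2D}{2mn}\Big)^m\le\Big(\frac{eD}y\Big)^s\Big(\frac y2\Big)^{ks/2}\le\Big(\frac y4\Big)^s\le\frac{sD}n\,4^{-s}.
\]
The sum of these bounds over $s$ is $o(1)$.

Now let $s\ge n/D$. There are at most $(2eD)^s$ ways to choose an $s$-set and a bipartition of it. Condition on the set spanning exactly $m\ge ks/2$ edges. These edges form a uniformly random set of $m$ pairs, so they all cross the bipartition with probability at most
\[
\Big(\frac{s}{2(s-1)}\Big)^{ks/2}\le e^k2^{-ks/2}=e^k(4eD)^{-s}.
\]
The total contribution is at most $e^k\sum_{s\ge n/D}2^{-s}=o(1)$. So $\beta(G)<k$ with high probability.

With high probability, $G$ also has $(3/2+o(1))dn$ edges, maximum degree at most $\log n$, and at most $\log n$ cycles of length less than $g$. Delete one vertex from each such cycle. The remaining graph has average degree at least $2d$, so it has an induced subgraph of minimum degree at least $d$. Passing to an induced subgraph does not increase $\beta$, so this subgraph has the required properties.
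\end{proof}

\end{document}
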